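\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Exact Traveling Waves in a Nonlinearly Dispersive Lattice]{Exact Periodic and Antidark Solitary Waves in a Minimal Nonlinearly Dispersive Lattice Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker, Germain, Cuevas-Maraver, Aceves and Kevrekidis computed antidark traveling waves on finite rings in the lattice model of Colliander, Keel, Staffilani, Takaoka and Tao. They found them only when the coupling $d$ exceeds $1/2$. We give an existence theory for such waves, both on rings and on the infinite lattice. On a ring of any size, nonconstant waves of winding number zero do not exist for $d\le1/2$, and they do exist for an open set of $d>1/2$ of full measure. For every $d>1$, including the value $d=2$ that describes frequency cascades, every plane wave of amplitude $B$ carries an exact solitary wave of every sufficiently large speed $c$. Its peak intensity is asymptotic to $c\log(c/B^2)/(2\sqrt{d^2-1})$, which is the least possible up to a constant factor. The same construction gives infinitely many single-pulse waves on each ring of at least four sites. Small antidark solitary waves exist for every $d\ge1/2$, whereas no traveling wave has zero background.
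\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Nonlinear lattices describe waveguide arrays, condensates in periodic potentials and many mechanical systems, and their coherent structures have been studied at length \cite{FG,Kev}. Moving structures are harder to construct than standing ones, since their profiles solve advance-delay equations. For lattices of discrete nonlinear Schr\"odinger type with linear coupling, periodic traveling waves have been obtained by variational and bifurcation methods \cite{FR,GA}, while the persistence of localized ones depends delicately on the model \cite{PMC}.

A lattice with purely nonlinear coupling was derived in \cite{CKSTT} to describe the transfer of energy to high frequencies in the cubic Schr\"odinger equation on the torus. It has heteroclinic ``sliders'' which move all the power from one site to the next, and orbits following finite chains of sliders are constructed in \cite{CKSTT,GK,DSZ}. Standing waves, solutions of spatial period two and rarefaction waves appear in \cite{CMOS,HM}, and the continuum limit is treated in \cite{GHM}. More recent work identifies the energy minimizer for $d=2$ \cite{MM} and examines thermalization \cite{KMMK}.

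The closest work to ours is that of Parker, Germain, Cuevas-Maraver, Aceves and Kevrekidis \cite{PGCAK}, who raise the question of what carries the cascade in this model. They solved the dimer explicitly, and used numerical shooting to find traveling waves on larger rings. These waves were seen only for $d>1/2$, and on large rings they resemble a pulse on a nonzero background. We know of no existence proof for such waves beyond the dimer, and of no earlier construction of a solitary wave on the infinite lattice.

We supply both. Section~\ref{sec:model} derives the profile equations and shows that a background is necessary. Section~\ref{sec:ring} proves that $d=1/2$ is the threshold for ring waves of winding number zero. Section~\ref{sec:slider} contains the main construction: for $d>1$, sliders are joined into exact solitary waves of arbitrarily high contrast, and into single-pulse waves on rings. Section~\ref{sec:kdv} gives small solitary waves for all $d\ge1/2$. Section~\ref{sec:concl} lists what remains open, and an appendix records a fixed point lemma.

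\section{Model}\label{sec:model}

For $d>0$ we consider
\begin{equation}\label{model}
i\dot u_j+d(u_{j-1}^2+u_{j+1}^2)\overline{u_j}-|u_j|^2u_j=0 .
\end{equation}
The equation is invariant under $u\mapsto bu(b^2t)$ for $b>0$, and under $u_j\mapsto(-1)^ju_j$. Its plane waves are $Be^{i(kj-\omega t)}$ with $\omega=B^2(1-2d\cos2k)$. A site which vanishes at one time vanishes at all times. As in \cite{CMOS}, we use intensity and phase variables. Put $u_j=\sqrt{\rho_j}e^{i\varphi_j/2}$ and $a_j=\varphi_{j+1}-\varphi_j$, and let a prime denote the derivative in $s=2t$. Then $\varphi_j'=d\rho_{j-1}\cos a_{j-1}+d\rho_{j+1}\cos a_j-\rho_j$, and
\begin{equation}\label{hydro}
\begin{aligned}
\rho_j'&=d\rho_j(\rho_{j-1}\sin a_{j-1}-\rho_{j+1}\sin a_j),\\
a_j'&=(\rho_j-\rho_{j+1})(1+d\cos a_j)+d(\rho_{j+2}\cos a_{j+1}-\rho_{j-1}\cos a_{j-1}).
\end{aligned}
\end{equation}

A \emph{traveling wave} of speed $c=1/\tau>0$ is a nonzero solution with $u_{j+1}(t+\tau)=e^{ig/2}u_j(t)$ for some $g\in\R$. It never vanishes, so $\rho_j=R(s-2j\tau)$ and $a_j=A(s-(2j+1)\tau)$ with $R>0$. Define
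\begin{align*}
J(s)&=dR(s+\tau)R(s-\tau)\sin A(s),\\
\Omega(s)&=R(s)-dR(s+2\tau)\cos A(s+\tau)-dR(s-2\tau)\cos A(s-\tau).
\end{align*}
System \eqref{hydro} becomes $R'=J(\cdot+\tau)-J(\cdot-\tau)$ and $A'=\Omega(\cdot+\tau)-\Omega(\cdot-\tau)$, that is,
\begin{equation}\label{profile}
R(s)=r+\int_{s-\tau}^{s+\tau}J,\qquad A(s)=g+\int_{s-\tau}^{s+\tau}\Omega
\end{equation}
with constants $r$ and $g$. Conversely, a solution of \eqref{profile} with $R>0$ gives the traveling wave
\begin{equation}\label{recon}
u_j(t)=\sqrt{R(2t-2j\tau)}\,\exp\tfrac i2\big(jg-\Phi(2t-2j\tau)\big),\qquad\Phi'=\Omega .
\end{equation}
We may add a common multiple of $2\pi$ to $A$ and $g$. We may also rescale to $\tau=1$ by passing to $(\tau R(\tau\,\cdot),A(\tau\,\cdot))$.

\begin{proposition}\label{prop:lower}
Suppose that a traveling wave of speed $c$ is not a plane wave, that $R$ is bounded, and that $R(s)\to B^2$ as $s\to+\infty$. Then $B\ne0$ and
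\[
\sup R\ge c\Big(\frac1{2d}\log\frac{c}{B^2}-C\Big),\qquad C=C(d).
\]
\end{proposition}

\begin{proof}
Rescale to $\tau=1$, so that the limit of $R$ is $\beta=B^2/c$. Fix a small $\zeta=\zeta(d)\le\min(1,1/(4d))$. We may assume $\beta<\zeta$. Suppose that $\sup R\le\zeta$, and put $D=\zeta^{-1}\sup|R'|+\sup|A'|$. The bounds $|R'|\le2\sup|J'|$ and $|A'|\le2\sup|\Omega'|$ give $D\le C\zeta D$. Hence $D=0$ and the wave is a plane wave.

So there is a last point $s_0$ with $R(s_0)=\zeta$. Let $M_n=\sup_{s\ge s_0+2n}R$. By \eqref{profile}, $|r|\le2\beta$ and $M_{n+1}\le2\beta+2dM_n^2\le2\beta+M_n/2$. Therefore $M_n\le4\beta+2^{-n}\zeta$. Integrating $|(\log R)'|\le dR(s+2)+dR(s-2)$ over $[s_0,s_0+2n]$ gives
\[
\log\frac{\zeta}{4\beta+2^{-n}\zeta}\le2d\sup R+4d\big(2\zeta+4(n+1)\beta\big).
\]
If $\beta=0$, this fails for large $n$. Otherwise take $n=\lceil\log_2(1/\beta)\rceil$.
\end{proof}

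\section{Traveling waves on a ring: the threshold $d=1/2$}\label{sec:ring}

The boundary value problem of \cite{PGCAK} is $u_{j+1}(1)=u_j(0)$ with $j\in\Z/N\Z$. Its nonzero solutions are $u_j(t)=U(t-j)$ with $U$ of period $N$, and we call them \emph{ring waves}. The winding number of $U$ about the origin is constant along a continuous branch. The branches in \cite{PGCAK} become small oscillations about a nonzero constant as $d$ nears $1/2$, so the relevant winding number is zero.

\begin{theorem}\label{thm:ring}
Let $N\ge2$. If $d\le1/2$, every ring wave of winding number zero is constant. For all $d$ in an open subset of $(1/2,\infty)$ of full measure, there is a ring wave of winding number zero with nonconstant intensity.
\end{theorem}

The proof uses linking in the manner of Benci and Rabinowitz \cite{BR}, together with Struwe's monotonicity trick \cite{Str,Jea}. The linking surface is built from a phase pattern that makes the energy positive, an idea suggested by displacement arguments in symplectic geometry \cite{HZ}.

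\subsection{The action and the case $d\le1/2$}
Rescale to $\tau=1/2$, and put $\delta=1/d$, $\rho=dR$, $f_\pm=f(\cdot\pm1)$ and $a=\Phi_+-\Phi$. Ring waves of winding number zero correspond to $N$-periodic solutions $(\rho,\Phi)$, with $\rho>0$, of
\begin{equation}\label{ringeq}
\Phi'=\delta\rho-\rho_+\cos a-\rho_-\cos a_-,\qquad\rho'=\rho(\rho_+\sin a-\rho_-\sin a_-).
\end{equation}
In this section integrals and $L^2$ norms are taken over $[0,N]$. The first equation gives $\delta\int\rho=\int(\rho+\rho_+)\cos a\le2\int\rho$. Thus $d\ge1/2$. If $d=1/2$, then $\cos a\equiv1$, so $\rho'=0$ and then $\Phi'=0$. This proves the first assertion.

Now restrict $\delta$ to an interval $[\delta_1,\delta_2]\subset(0,2)$. Put $\Lambda=16N+4/\delta_1$, write $\check x=\min(x,0)$, and define
\[
I_\delta(\rho,\Phi)=\int(\rho\Phi'-h),\qquad h=\frac\delta2\rho^2-\rho\rho_+\cos a+\Lambda\check\rho^{\,2}.
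\]
Let $V$ be the space of real $N$-periodic $L^2$ functions with $\sum_{j=0}^{N-1}f(s+j)=0$. Its orthogonal complement consists of the $1$-periodic functions. Let $V_n\subset V$ consist of the trigonometric polynomials of degree at most $n$. We consider the $C^1$ function $I_\delta$ on
\[
X_n=\{(\rho,\Phi):\ \rho=M+w,\ M\in\R,\ w,\Phi\in V_n\}.
\]
All constants in the next subsection are independent of $n$ and of $\delta\in[\delta_1,\delta_2]$.

\subsection{Linking}
Fix $s$, and let $x=(\rho(s+j))_{j=0}^{N-1}$ and $\bar h=\sum_jh(s+j)$. Since $\sum x_j=NM$,
\[
|x|^2\le\Big(NM+2\sum|\check x_j|\Big)^2\le2N^2M^2+8N|\check x|^2 .
\]
Consequently
\begin{equation}\label{h1}
\bar h\ge-|x|^2+\Lambda|\check x|^2\ge|x|^2-4N^2M^2 .
\end{equation}
If $\cos a(s+j)\le0$ for every $j$, we have the better bound
\begin{equation}\label{h2}
\bar h\ge\tfrac12\delta_1|x|^2-2|x||\check x|+\Lambda|\check x|^2\ge\tfrac14\delta_1|x|^2 .
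\end{equation}

Assign the values $0,2\pi/3,4\pi/3$ to the intervals $[j,j+1)$, $j\in\Z/N\Z$, so that adjacent intervals receive different values. This step function has $\cos a=-1/2$. Approximate it in $L^2$ by a trigonometric polynomial and project onto $V$; the projection does not change $a$. We obtain a polynomial $\Psi\in V$ for which the hypothesis of \eqref{h2} holds for all $s\in[0,1)$ outside a set of measure $\delta_1/(32N)$. Use \eqref{h1} on that set and \eqref{h2} elsewhere. Since $\|\rho\|^2\ge NM^2$, we get
\begin{equation}\label{h3}
I_\delta(\rho,\Psi)\le\|\Psi'\|\|\rho\|-\tfrac18\delta_1\|\rho\|^2 .
\end{equation}

For $n\ge\deg\Psi$, define
\[
D=[0,M_1]\times\{w\in V_n:\|w\|\le L\},\qquad\gamma_0(M,w)=\Big(M+w,\frac M{M_1}\Psi\Big).
\]
Choose $M_1>1$ so large that $I_\delta\circ\gamma_0\le0$ when $M=M_1$, which is possible by \eqref{h3}. By \eqref{h1}, $I_\delta\circ\gamma_0\le0$ when $M=0$, and
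\[
I_\delta\circ\gamma_0\le\|\Psi'\|\|\rho\|-\|\rho\|^2+4N^2M_1^2\quad\text{on }D.
\]
Thus $I_\delta\circ\gamma_0\le C_1$ on $D$, and for a large $L>\|\Psi'\|$ we have $I_\delta\circ\gamma_0\le0$ on $\partial D$.

Next let $K=\Lambda+7$ and $\Sigma=\{M=1/K,\ \Phi'=Kw\}\subset X_n$. On $\Sigma$ we have $\|a\|\le K\|w\|$ and $\check\rho^{\,2}\le w^2$. Moreover,
\[
\int\rho\rho_+(1-\cos a)\le\int(2M^2+w^2+w_+^2)(1-\cos a)\le M^2\|a\|^2+4\|w\|^2\le5\|w\|^2 .
\]
Hence, on $\Sigma$,
\[
I_\delta\ge N(1-\delta/2)M^2+(K-2-5-\Lambda)\|w\|^2\ge\alpha:=N(1-\delta_2/2)K^{-2}>0 .
\]

Let $\gamma:D\to X_n$ be continuous and equal to $\gamma_0$ on $\partial D$. Compose it with $(\rho,\Phi)\mapsto(M-1/K,Kw-\Phi')\in\R\times V_n$. On $\partial D$ the composition agrees with an invertible affine map whose zero is interior to $D$. It therefore has nonzero Brouwer degree, and $\gamma(D)$ meets $\Sigma$. It follows that
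\[
m_n(\delta):=\inf_\gamma\max_DI_\delta\circ\gamma\in[\alpha,C_1].
\]

\subsection{Passage to the limit}
Each $m_n$ is nonincreasing, so $\int\liminf_n|m_n'|\,d\delta\le C_1$ by Fatou's lemma. For almost every $\delta$, all the $m_n'(\delta)$ therefore exist and stay bounded along a subsequence. Fix such a $\delta$, and put $m=m_n(\delta)$ and $\Gamma=2|m_n'(\delta)|+5$.

For small $\eta>0$, choose $\gamma$ with $\max I_{\delta-\eta}\circ\gamma\le m_n(\delta-\eta)+\eta$. Since $I_{\delta-\eta}=I_\delta+\frac\eta2\|\rho\|^2$, every point of $\gamma(D)$ with $I_\delta\ge m-\eta$ satisfies $\|\rho\|^2\le\Gamma$. Also, $\max I_\delta\circ\gamma\to m$ as $\eta\to0$.

Suppose that $\nabla I_\delta$ were bounded away from zero on the set where $\|\rho\|\le\sqrt\Gamma+1$ and $I_\delta$ is close to $m$. For small $e\in(0,\alpha/2)$, the deformation lemma \cite[Lemma 2.3]{Wil} would give a continuous map which does not increase $I_\delta$, fixes $\{I_\delta\le0\}$, and sends $\{\|\rho\|^2\le\Gamma,\ I_\delta\le m+e\}$ into $\{I_\delta\le m-e\}$. Applied to $\gamma$, it would contradict the definition of $m$. Thus there is a sequence in $X_n$ with $\|\rho\|\le\sqrt\Gamma+1$, $I_\delta\to m$ and $\nabla I_\delta\to0$. The $\rho$ component of the gradient bounds $\Phi'$. So a subsequence converges to a critical point $(\rho_n,\Phi_n)\in X_n$ with $I_\delta\ge\alpha$.

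These critical points solve \eqref{ringeq}, with $2\Lambda\check\rho$ added to the right side of the first equation, after projection onto $\R\oplus V_n$. Along our subsequence $\rho_n$ is bounded in $L^2$. The first equation then bounds $\Phi_n$ in $H^1$. The second bounds the Fourier coefficients of $\rho_n'$ uniformly, so $\rho_n$ is precompact in $L^2$. We pass to a limit $(\rho,\Phi)$, which has $I_\delta\ge\alpha$.

The limit satisfies the second equation of \eqref{ringeq}, because the sum of $N$ consecutive integer translates of either side is zero. It satisfies the modified first equation up to a $1$-periodic function of mean zero. We absorb the primitive of this function into $\Phi$, which changes neither $a$ nor $I_\delta$.

By the second equation, $\rho$ is continuous and has a fixed sign. It is not zero, since $I_\delta>0$. If $\rho<0$, integrating the first equation gives $0\le(\delta+2\Lambda-2)\int\rho<0$, a contradiction. Hence $\rho>0$ and \eqref{ringeq} holds. Multiplying its first equation by $\rho$ gives $\int\rho\Phi'=2\int h=2I_\delta>0$, so $\rho$ is not constant.

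This proves existence for almost every $d>1/2$. Finally, consider the pairs $(u(0),d)$ that give a ring wave of winding number zero with nonconstant intensity. They form a relatively open subset of the real-analytic set $\{u_{j+1}(1)=u_j(0)\}$, and hence a countable union of compact semianalytic sets. Each of these projects onto a compact subanalytic subset of the $d$ axis, which is a finite union of points and intervals \cite{BM}. The interior of the set of admissible $d$ therefore has full measure. Theorem~\ref{thm:ring} is proved.\qed

\medskip
This argument does not count the humps of the wave. For composite $N$ it does not exclude repeated copies of a wave from a smaller ring. The waves of the next section have exactly one pulse.

\section{Large waves built from sliders: the case $d>1$}\label{sec:slider}

Throughout this section $d>1$, and
\[
\lambda=\sqrt{d^2-1},\qquad S_p(x)=\frac{p}{1+e^{\lambda p(2|x|-1)}} .
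\]
For large $p$, the function $S_p$ is a pulse of height about $p$ and width one. We write $f\asymp f'$ when the ratio of the two quantities lies between positive constants. In the next two theorems the implied constants depend only on $d$.

\begin{theorem}\label{thm:sol}
There is $c_0=c_0(d)$ such that, for every $B>0$, $k\in\R$ and $c\ge c_0B^2$, equation \eqref{model} on $\Z$ has a traveling wave of speed $c$ with the following properties. For some $\theta\in\R$,
\[
u_j(t)-Be^{i(kj-\omega t\mp\theta)}\to0\quad\text{exponentially as }ct-j\to\pm\infty,
\]
where $\omega=B^2(1-2d\cos2k)$. Moreover, $|u_j(t)|^2\asymp B^2+cS_p(ct-j)$, where
\[
2\lambda p=\log\frac c{B^2}+\log\log\frac c{B^2}+O(1),
\]
and $c^{-1}|u_j(t)|^2-S_p(ct-j)\to0$ uniformly as $c/B^2\to\infty$.
\end{theorem}

By Proposition~\ref{prop:lower}, no solitary wave with the same speed and background is lower by more than a factor $d/\lambda+o(1)$. For $d=2$ this factor is $2/\sqrt3$.

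\begin{theorem}\label{thm:pulse}
\textup{(i)} For every $N\ge4$ there is a sequence of ring waves, with $p\to\infty$, such that
\begin{equation}\label{ringshape}
|U(t)|^2\asymp pe^{-2\lambda p}+S_p(t),\qquad|t|\le N/2 .
\end{equation}
\textup{(ii)} For every $N\ge N_0(d)$ there is a ring wave of winding number zero which satisfies \eqref{ringshape} with $2\lambda p=\log N+O(1)$. As $N\to\infty$,
\[
\max|U|^2=p+o(1),\qquad|U(t)|^2=\frac{(3+o(1))\,p}{(2d-1)N}\quad\text{uniformly for }2\le|t|\le N/2 .
\]
\end{theorem}

\subsection{The slider and its neighbor}
Define $a_*\in(\pi/2,\pi)$ by $d\cos a_*=-1$, so that $d\sin a_*=\lambda$. Let $\sigma(s)=(1+e^{-\lambda s})^{-1}$. The slider of \cite{CKSTT} is the solution $\rho_1=\sigma(s)$, $\rho_0=\sigma(-s)$, $a_0=a_*$, with all other sites empty. By \eqref{hydro}, an infinitesimal intensity at site $2$ obeys
\[
a_1'=1+d\sigma\cos a_1,\qquad(\log\rho_2)'=d\sigma\sin a_1 .
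\]
Let $\alpha_\psi$ be the solution of the first equation with $\alpha_\psi(s)-s\to\psi$ as $s\to-\infty$.

\begin{lemma}\label{lem:nb}
There are $\psi_0\in\R$ and $E_0>0$ with the following property. Put $E(\psi)=E_0\cos^2\frac{\psi-\psi_0}2$. Then, as $s\to+\infty$, locally uniformly for $|\psi-\psi_0|<\pi$,
\[
\alpha_\psi(s)=a_*+O(e^{-\lambda s/2}),\qquad\int_{-\infty}^sd\sigma\sin\alpha_\psi=\lambda s+\log E(\psi)+O(e^{-\lambda s/2}).
\]
\end{lemma}

\begin{proof}
The function $v=\exp\frac12\big(i\alpha_\psi+\int_{-\infty}^sd\sigma\sin\alpha_\psi\big)$ solves the real-linear equation $v'=\frac i2(v+d\sigma\bar v)$. Since $\sigma$ is integrable at $-\infty$, solutions of this equation are parametrized real-linearly by $v_-=\lim_{s\to-\infty}e^{-is/2}v$. Here $v_-=e^{i\psi/2}$.

At $+\infty$ we have $\sigma=1+O(e^{-\lambda s})$, and the limiting equation has eigenvectors $e^{\pm ia_*/2}$ with eigenvalues $\pm\lambda/2$. Gronwall's inequality and variation of constants give
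\[
e^{-\lambda s/2}v=\ell(v_-)e^{ia_*/2}+O\big((1+s)e^{-\lambda s}|v_-|\big)
\]
for a real-linear functional $\ell$. The flow preserves area, so not all solutions decay, and $\ell\ne0$. Hence $\ell(e^{i\psi/2})=\sqrt{E_0}\cos\frac{\psi-\psi_0}2$ for some $E_0>0$ and $\psi_0$. On $|\psi-\psi_0|<\pi$, the limit of $\alpha_\psi$ is continuous in $\psi$ and lies in $a_*+4\pi\Z$. A shift of $\psi_0$ by a multiple of $4\pi$ makes it equal to $a_*$.
\end{proof}

\subsection{A fixed point problem}
We now normalize the height of the pulse to be about one, and take $\tau$ large. Let $4\le N\le\infty$. We seek even profiles, of period $2N\tau$ if $N<\infty$. Such profiles are determined by their values on $[0,N\tau]$, read as $[0,\infty)$ when $N=\infty$.

Fix a compact interval $Y\subset(\psi_0-\pi,\psi_0+\pi)$. The parameters $(\tau,\psi)$ range over $Q=[\tau_0-1,\tau_0+1]\times Y$, with $\tau_0$ large. Put $\eps=e^{-\lambda\tau_0}$. We write $O^*(f)$ for a quantity bounded by $C\tau_0^Cf$, and $o(1)$ refers to $\tau_0\to\infty$. All bounds depend only on $d$ and $Y$; in particular they are uniform in $N$.

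Let $\mathcal K$ be the set of continuous pairs $(R,A)$ on $[0,N\tau]$ such that
\begin{equation}\label{K}
\begin{gathered}
0\le R\le2,\qquad R(\tau+s)\le R(\tau-s)\ \ (0\le s\le\tau),\qquad|A(\tau)-a_*|\le\eps^{1/2},\\
R\le\tau_0\eps\ \text{ on }[2\tau,3\tau],\qquad R\le\tau_0\eps^2\ \text{ on }[3\tau,N\tau].
\end{gathered}
\end{equation}
In the variable $s/\tau$, this is a nonempty closed convex set independent of $(\tau,\psi)$. We give it the topology of locally uniform convergence.

Take $(\tilde R,\tilde A)\in\mathcal K$. For $|s|\le\tau$ put $\tilde\rho_j(s)=\tilde R(s+\tau-2j\tau)$ and $\tilde a_j(s)=\tilde A(s-2j\tau)$, and set
\begin{gather*}
f_1=d(\tilde\rho_{-1}\tilde\rho_0\sin\tilde a_{-1}-\tilde\rho_1\tilde\rho_2\sin\tilde a_1),\qquad
f_2=d(\tilde\rho_2\cos\tilde a_1-\tilde\rho_{-1}\cos\tilde a_{-1}),\\
f_3=-d(\tilde\rho_2\sin\tilde a_1+\tilde\rho_{-1}\sin\tilde a_{-1}),\qquad
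f_4=d\tilde\rho_3\cos\tilde a_2-\tilde\rho_2(1+d\cos\tilde a_1),\\
f_5=-d\tilde\rho_3\sin\tilde a_2 .
\end{gather*}
Each $f_i$ is $O^*(\eps)$ by \eqref{K}. On $[0,\tau]$, solve in turn
\begin{align}
m'&=f_1,&m(0)&=1,\label{e1}\\
a_0'&=-(\tilde\rho_1-\tilde\rho_0)(1+d\cos a_0)+f_2,&a_0(\tau)&=\tilde A(\tau),\label{e2}\\
q'&=dm\sin a_0+f_3,&q(0)&=0.\label{e3}
\end{align}
Extend $m$ and $a_0$ evenly and $q$ oddly. Put $\rho_1=m/(1+e^{-q})$ and $\rho_0=m/(1+e^q)$. Then solve on $[-\tau,\tau]$
\begin{align}
a_1'&=\rho_1(1+d\cos a_1)-d\rho_0\cos a_0+f_4,&a_1(-\tau)&=\alpha_\psi(-\tau),\label{e4}\\
(\log\rho_2)'&=d\rho_1\sin a_1+f_5,&\rho_2(\tau)&=\rho_0(\tau).\label{e5}
\end{align}
Without the tildes, these differential equations are exactly \eqref{hydro} for $\rho_0,\rho_1,\rho_2,a_0,a_1$, written with $m=\rho_0+\rho_1$ and $q=\log(\rho_1/\rho_0)$.

Define $(R,A)=F(\tilde R,\tilde A;\tau,\psi)$ by
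\begin{gather*}
R(\tau-s)=\rho_1(s),\quad R(3\tau-s)=\rho_2(s),\quad A(2\tau-s)=a_1(s)\qquad(|s|\le\tau),\\
A(s)=a_0(s)+\frac s\tau\big(a_1(\tau)-a_0(\tau)\big)\qquad(0\le s\le\tau),\\
R(s)=R(4\tau)+\int_{s-\tau}^{s+\tau}\tilde J-\int_{3\tau}^{5\tau}\tilde J\qquad(4\tau\le s\le N\tau),\\
A(s)=A(3\tau)+\int_{s-\tau}^{s+\tau}\tilde\Omega-\int_{2\tau}^{4\tau}\tilde\Omega\qquad(3\tau\le s\le N\tau).
\end{gather*}
Here $\tilde J$ and $\tilde\Omega$ are formed from $(\tilde R,\tilde A)$. The pieces join continuously.

\begin{lemma}\label{lem:F}
For large $\tau_0$, the map $F:\mathcal K\times Q\to\mathcal K$ is continuous and has relatively compact range. Every fixed point of $F(\cdot\,;\tau,\psi)$ solves \eqref{profile}, and satisfies
\begin{gather}
R(s)\asymp\eps^2+\sigma(\tau-s),\quad R(s)=\sigma(\tau-s)+O^*(\eps^{1/2})\qquad(0\le s\le N\tau),\label{shape}\\
R=r+O^*(\eps^3)\ \text{ on }[4\tau,N\tau],\qquad r=\frac{e^{-2\lambda\tau}}{E(\psi)}(1+o(1)),\qquad g=a_*-2\tau+o(1).\label{rg}
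\end{gather}
If $N<\infty$, then also
\begin{equation}\label{W}
W:=\int_{-N\tau}^{N\tau}\Omega=6\tau+2\psi-2a_*+o(1)+2N\tau r\big(1-2d\cos g+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Sites $0$ and $1$.} Equation \eqref{e1} gives $m=1+O^*(\eps)$. In \eqref{e2} we have $\tilde\rho_1\ge\tilde\rho_0$, and $(a_0-a_*)(1+d\cos a_0)\le0$ for $a_0$ near $a_*$. Integrating backward from $s=\tau$ therefore gives
\[
|a_0-a_*|\le\eps^{1/2}+\int_0^\tau|f_2|\le2\eps^{1/2}.
\]
Hence $q'=\lambda+O^*(\eps^{1/2})>0$, and
\begin{equation}\label{core}
\rho_1=\sigma(s)\big(1+O^*(\eps^{1/2})\big),\qquad\rho_0=\sigma(-s)\big(1+O^*(\eps^{1/2})\big).
\end{equation}

\emph{Site $2$.} By \eqref{e4} and \eqref{core},
\[
(a_1-\alpha_\psi)'=d\sigma(\cos a_1-\cos\alpha_\psi)+O^*(\eps^{1/2}).
\]
Choose $\zeta>0$ so that $d\sin a\ge0.9\lambda$ for $|a-a_*|\le2\zeta$. By Lemma~\ref{lem:nb}, we can choose $s_0$ so that $\sigma\ge0.9$ and $|\alpha_\psi-a_*|\le\zeta$ for $s\ge s_0$ and $\psi\in Y$. On $[-\tau,s_0]$ we apply Gronwall's inequality, using $\int_{-\infty}^{s_0}\sigma<\infty$. On $[s_0,\tau]$ the first term on the right has the sign opposite to $a_1-\alpha_\psi$, as long as $|a_1-\alpha_\psi|\le\zeta$. Thus $a_1=\alpha_\psi+O^*(\eps^{1/2})$ on $[-\tau,\tau]$.

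On $[s_0,\tau]$, equation \eqref{e4} now reads
\[
(a_1-a_*)'=-b(s)(a_1-a_*)+O(e^{-\lambda s})+O^*(\eps),\qquad b\ge\tfrac34\lambda .
\]
So $|a_1(\tau)-a_*|=O^*(\eps^{3/4})\le\eps^{1/2}$. Integrating \eqref{e5} and using Lemma~\ref{lem:nb}, we find
\begin{equation}\label{rho2}
\rho_2(s)=\frac{e^{-2\lambda\tau}}{E(\psi)}\exp\Big(\int_{-\infty}^sd\sigma\sin\alpha_\psi\Big)\big(1+O^*(\eps^{1/2})\big)\asymp\eps^2(1+e^{\lambda s}).
\end{equation}

\emph{The tail.} On $[3\tau,(N+1)\tau]$, one intensity factor of $\tilde J$ is at most $\tau_0\eps$ and the other is at most $\tau_0\eps^2$. Hence $R=R(4\tau)+O^*(\eps^3)$ on $[4\tau,N\tau]$, where $R(4\tau)=\rho_2(-\tau)\asymp\eps^2$.

These estimates give \eqref{K} and \eqref{shape}. Since $|\tilde\Omega|\le2+4d$, the range of $F$ is uniformly bounded and uniformly Lipschitz, and so it is relatively compact. Continuity follows from continuous dependence for \eqref{e1}--\eqref{e5} and from the finite range of the tail integrals.

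\emph{Fixed points.} At a fixed point, $a_0(\tau)=A(\tau)=a_1(\tau)$, so the linear correction in $A$ vanishes and all tildes can be dropped. The differentiated form of \eqref{profile} then holds on each piece of $[0,N\tau]$. Its right sides are continuous, and they are odd about $0$ and about $N\tau$. Hence it holds on $\R$, which gives \eqref{profile}. The statements about $r$ follow from \eqref{rho2} and the bound on $J$ in the tail.

For $|s|\le\tau$,
\[
\Omega(\tau-s)=\rho_1-d\rho_0\cos a_0-d\rho_2\cos a_1=1+O^*(\eps^{1/2}).
\]
So \eqref{profile} at $s=0$ gives $g=a_*-2\tau+o(1)$. At $s=3\tau$ it gives
\[
\int_{2\tau}^{4\tau}\Omega=\alpha_\psi(-\tau)-g=\tau+\psi-a_*+o(1).
\]
On $[4\tau,N\tau]$ we have $\Omega=O^*(\eps)$. Therefore $A=g+O^*(\eps)$ on $[5\tau,N\tau]$, and then $\Omega=r(1-2d\cos g)+O^*(\eps^3)$ on $[6\tau,N\tau]$. (These intervals may be empty.) Adding the contributions proves \eqref{W}.
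\end{proof}

\subsection{Choice of the parameters}
The quantities $r=R(0)-\int_{-\tau}^\tau J$, $g=A(0)-\int_{-\tau}^\tau\Omega$ and, for finite $N$, $W$ are continuous functions on $\mathcal K\times Q$. We impose two conditions $G_1=G_2=0$ on them by means of Lemma~\ref{lem:app} in the appendix. That lemma requires the signs of $G_1$ and $G_2$ only at fixed points of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Take $N=\infty$ and $\beta=B^2/c$. By symmetry we may assume $0\le k<\pi$. The constant pair $(\beta,2k)$ solves \eqref{profile} with $\tau=1$ and with the constants
\[
r_*=\beta-2d\beta^2\sin2k,\qquad g_*=2k-2\beta(1-2d\cos2k).
\]
Let $Y=[\psi_0,\psi_1]$, where $E(\psi_1)=\frac14e^{-(4+2\pi)\lambda}E_0$. Let $\tau_0=(a_*-g_*)/2+\pi n$ and $Z_n=\tau_0e^{-2\lambda\tau_0}/E_0$. We have $Z_n\to0$ and $Z_{n+1}\ge e^{-2\pi\lambda}Z_n$ for large $n$. So for small $\beta$ we can choose a large $n$ with
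\begin{equation}\label{Zn}
e^{-2\pi\lambda}\le2e^{2\lambda}Z_n/\beta\le1 .
\end{equation}
Set $G_1=g_*-2\pi n-g$ and $G_2=\tau r-r_*$. By \eqref{rg}, $G_1=\pm2+o(1)$ at $\tau=\tau_0\pm1$. Also $\tau r\le(\frac12+o(1))\beta$ at $\psi=\psi_0$, and $\tau r\ge(2+o(1))\beta$ at $\psi=\psi_1$. Lemma~\ref{lem:app} gives a fixed point with $G_1=G_2=0$.

Let $p$ be its value of $\tau$. Then $pe^{-2\lambda p}\asymp\beta$, which gives the formula for $p$. Add $2\pi n$ to $A$ and rescale to $\tau=1$. The new profile is bounded, solves \eqref{profile} with the constants $r_*$ and $g_*$, and has $R\asymp\beta$ for $s\ge4$. Put $D=|R-\beta|/\beta+|A-2k|$. Subtracting the equations of the constant solution gives
\[
D(s)\le C\beta\sup_{y\ge s-3}D(y),\qquad s\ge7 .
\]
For small $\beta$ it follows that $D$ decays exponentially, and the same holds at $-\infty$ by evenness. Now rescale to speed $c$. Formula \eqref{recon} gives the plane wave asymptotics, and \eqref{shape} gives the remaining assertions.
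\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pulse}]
Let $\tau_0=a_*/2+\pi n$ and $G_1=-g-2\pi n$. As before, $G_1=\pm2+o(1)$ at $\tau=\tau_0\pm1$. When $G_1=0$, we add $2\pi n$ to $A$ to make $g=0$, and rescale to $\tau=1$. By \eqref{recon}, the result is a ring wave exactly when $W\in4\pi\Z$, and its winding number is then $-W/(4\pi)$. The estimates \eqref{shape} give \eqref{ringshape}, with $p$ the original value of $\tau$.

(i) Choose $\psi_*$ with $|\psi_*-\psi_0|\le\pi/2$ and $a_*+2\psi_*\in2\pi\Z$. Let $Y=[\psi_*-1,\psi_*+1]$. For all $n$ of one parity, $a_*+2\psi_*+6\pi n=4\pi l$ with $l\in\Z$. Set $G_2=W-3G_1-4\pi l$. Since $N$ is fixed, \eqref{rg} and \eqref{W} give $G_2=2(\psi-\psi_*)+o(1)$. Lemma~\ref{lem:app} applies for all large $n$ of this parity.

(ii) Take $Y=[\psi_0,\psi_1]$ as in the preceding proof. Choose $n$ by \eqref{Zn}, now with $Z_n=e^{-2\lambda\tau_0}/E_0$ and $\beta=3/((2d-1)N)$. Then $Nr\asymp1$ at fixed points. By \eqref{W},
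\[
G_2:=2dNr(1-\cos g)-\frac W{2\tau}=(2d-1)Nr-3+o(1).
\]
This is negative at $\psi_0$ and positive at $\psi_1$. Lemma~\ref{lem:app} gives a fixed point with $G_1=G_2=0$. Hence $W=0$ and $(2d-1)Nr=3+o(1)$. The stated asymptotics follow from \eqref{shape} and \eqref{rg}.
\end{proof}

\section{Small antidark waves: the case $d\ge1/2$}\label{sec:kdv}

Sliders between two isolated sites require $d>1$. Solitary waves nevertheless exist below this value, as we now show by the long-wave method of Friesecke and Pego \cite{FP}. For $d\ge1/2$, choose $k$ such that
\[
\mu:=d\cos2k\in[\tfrac18,\tfrac14],\qquad\nu:=2d\sin2k>0 .
\]
These plane waves satisfy the modulational stability criterion of \cite{PGCAK}. Put
\[
v_*=\nu+\sqrt{\mu(1-2\mu)},\qquad\varpi=\tfrac32\mu\sqrt{1-2\mu}+\frac{\nu(8\mu-1)}{8\sqrt\mu}>0 .
\]

\begin{theorem}\label{thm:kdv}
There is $\gamma=\gamma(d,k)>0$ with the following property. For every $B>0$ and all small $\eps>0$, there is a traveling wave of speed $c=2B^2(v_*+\eps^2)$ with $(R-B^2,A-2k)\in H^1(\R)$ and, uniformly in $j$ and $t$,
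\[
|u_j(t)|^2=B^2\Big(1+\frac{3\sqrt\mu}{2\varpi}\,\eps^2\sech^2\frac{\eps(ct-j)}{2\sqrt\gamma}+o(\eps^2)\Big).
\]
\end{theorem}

\begin{proof}
Use the variable $x=s/(2\tau)$, and write $R=B^2(1+w_1)$ and $A=2k+w_2$. Then \eqref{profile} becomes
\[
(v_*+\eps^2)w=\mathcal Lw+\chi*\mathcal N(w).
\]
Here $\chi$ is the indicator function of $[-\frac12,\frac12]$, and $\mathcal N$ is the nonlinear remainder of $(J,\Omega)$. The operator $\mathcal L$ has the symbol
\[
L(\theta)=\frac{\sin(\theta/2)}{\theta/2}\begin{pmatrix}\nu\cos(\theta/2)&\mu\\1-2\mu\cos\theta&\nu\cos(\theta/2)\end{pmatrix}.
\]
Its spectral projections are smooth and bounded, and its eigenvalues are
\[
v_\pm(\theta)=\nu\frac{\sin\theta}\theta\pm\frac{\sin(\theta/2)}{\theta/2}\sqrt{\mu(1-2\mu\cos\theta)} .
\]
We have $\nu\ge\sqrt3/2$, together with the elementary inequalities
\[
\frac{\sin\theta}\theta\le1-\frac23\sin^2\frac\theta2,\qquad\sqrt{\mu(1-2\mu\cos\theta)}\le\sqrt{\mu(1-2\mu)}+\frac1{2\sqrt2}\sin^2\frac\theta2 .
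\]
Hence $v_\pm(\theta)\le v_*-\frac15\sin^2(\theta/2)$. Moreover, $v_\pm$ vanish on $2\pi\Z\setminus\{0\}$ and at infinity, and $v_-(0)<v_*$. It follows that $v_+=v_*-\gamma\theta^2+O(\theta^4)$ with $\gamma>0$, that $v_*-v_+\gtrsim\min(\theta^2,1)$, and that $v_*-v_-\gtrsim1$. Therefore
\begin{equation}\label{res}
\eps^2\big(v_*+\eps^2-L(\eps\xi)\big)^{-1}\hat\chi(\eps\xi)\to\frac\Pi{1+\gamma\xi^2}\quad\text{uniformly in }\xi\in\R,
\end{equation}
where $\Pi$ is the spectral projection of $L(0)$ onto $e=(\sqrt\mu,\sqrt{1-2\mu})$.

Put $w=\eps^2z(\eps x)$, with $z\in H^1$ even. The rescaled nonlinearities $\eps^{-4}\mathcal N$ are uniformly $C^2$ on bounded subsets of $H^1$. As maps into $L^2$, they converge in $C^1$ on these sets to the quadratic part $\mathcal N_0$, at $(1,2k)$, of
\[
\mathcal F(R,A)=\big(dR^2\sin A,\ R(1-2d\cos A)\big).
\]
Indeed, translation by $\eps$ differs from the identity by at most $\eps$ as a map from $H^1$ to $L^2$. The limit in \eqref{res} maps $L^2$ into $H^1$. So the fixed point equation for $z$ converges, in $C^1$ on bounded subsets of $H^1$, to
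\[
z=(1-\gamma\partial^2)^{-1}\Pi\mathcal N_0(z).
\]

The larger eigenvalue of $D\mathcal F$ is $v=R\big(2d\sin A+\sqrt{d\cos A(1-2d\cos A)}\big)$. First-order eigenvalue perturbation at $(1,2k)$ gives $\Pi\mathcal N_0(e)=\frac12(\nabla v\cdot e)e=\varpi e$. The limiting equation is thus $z=ye$ with $y-\gamma y''=\varpi y^2$, which is solved by
\[
y(X)=\frac3{2\varpi}\sech^2\frac X{2\sqrt\gamma}.
\]
The linearization at $ye$ is a compact perturbation of the identity. Its kernel in $H^1$ is spanned by the odd function $y'e$, so it is invertible on even functions. The implicit function theorem gives a solution $z=ye+o(1)$ in $H^1$.
\end{proof}

\section{Conclusions and Future Challenges}\label{sec:concl}

We have proved that $d=1/2$, the value observed numerically in \cite{PGCAK}, is the threshold for ring waves of winding number zero. For $d>1$ we have determined the height and the background level of a single-pulse wave of this class on every large ring. On the infinite lattice, antidark solitary waves exist for every $d\ge1/2$. For the cascade value $d=2$, an arbitrarily weak plane wave supports a pulse which crosses the entire lattice at constant speed without radiating. No such wave exists on a zero background.

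Several questions remain. Theorem~\ref{thm:ring} leaves a possible closed null set of exceptional couplings. We have not shown that our ring waves lie on the particular branches computed in \cite{PGCAK}. For $1/2<d\le1$ our solitary waves have small amplitude, and we do not know whether waves of arbitrarily high contrast exist in that range. Finally, nothing here addresses stability, which will determine how large a part these waves play in cascades from generic data.

\appendix
\section{Fixed points with side conditions}

The following combines the Schauder--Tychonoff theorem with the Poincar\'e--Miranda sign condition.

\begin{lemma}\label{lem:app}
Let $\mathcal K$ be a nonempty closed convex subset of a Fr\'echet space, and let $Q=[y_1^-,y_1^+]\times[y_2^-,y_2^+]$. Let $F:\mathcal K\times Q\to\mathcal K$ be continuous with relatively compact range, and let $G:\mathcal K\times Q\to\R^2$ be continuous. Suppose that $\pm G_i(x,y)>0$ whenever $x=F(x,y)$ and $y_i=y_i^\pm$. Then there is $(x,y)$ with $x=F(x,y)$ and $G(x,y)=0$.
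\end{lemma}

\begin{proof}
Let $P$ be the nearest-point projection onto $Q$. By the Schauder--Tychonoff theorem, the map $(x,y)\mapsto\big(F(x,y),P(y-G(x,y))\big)$ has a fixed point. The sign condition excludes $y\in\partial Q$. At an interior point, $y=P(y-G)$ means that $G=0$.
\end{proof}

\end{document}
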